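\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}
\newcommand{\rcml}{\operatorname{cml}^{\downarrow}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}

\title{Reduced Component Max-Leaf Without a Contraction Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Chang, Duron, Geniet, and Kwon solve \textsc{Maximum Independent Set}, \textsc{$\sigma$-Neighborhood}, and \textsc{Induced Disjoint Paths} in polynomial time on graphs of bounded reduced component max-leaf ($\rcml$), provided that a witnessing contraction sequence is given. We remove this hypothesis, at the price of a logarithmic factor in the exponent. The main ingredient is that $n$-vertex graphs with $\rcml\le t$ have neighbor-depth $O(t^4\log n)$, which is best possible for fixed $t\ge 2$.

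Our algorithms also handle a wider family of problems: finding a maximum-weight induced subgraph of maximum degree at most $\alpha$ that satisfies a fixed $\mathrm{CMSO}_2$ sentence. When a contraction sequence is given, we solve all these problems in polynomial time with exponent $O((\alpha+1)t)$. We show that this exponent is optimal under the Exponential-Time Hypothesis.
\end{abstract}

\section{Introduction}

Twin-width~\cite{tww1} measures the maximum degree of the red graphs along a contraction sequence.\footnote{The definitions are given in Section~\ref{sec:prelim}.} Bonnet, Chang, Duron, Geniet, and Kwon~\cite{BCDGK} recently studied what happens when one bounds the number of leaves of the trees in these red graphs. The resulting parameter, the \emph{reduced component max-leaf} $\rcml$, is bounded on classes of bounded clique-width and on unit interval graphs. It is still restrictive enough for \textsc{Maximum Independent Set} to be tractable.

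For a finite set $\sigma$ of non-negative integers, \textsc{$\sigma$-Neighborhood} asks for a largest induced subgraph whose degrees all lie in $\sigma$. \textsc{Induced Disjoint Paths} asks to link given pairs of terminals by disjoint and pairwise anti-complete paths.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BCDGK}}]\label{thm:old}
If an $n$-vertex graph $G$ comes with a contraction sequence witnessing $\rcml(G)\le t$, then \textsc{$\sigma$-Neighborhood} can be solved in time $n^{O(t\alpha^2)}$, where $\alpha=\max(\sigma)$, and \textsc{Induced Disjoint Paths} in time $n^{O(t)}$.
\end{theorem}

No efficient way of finding such a sequence is known, even approximately. Without one, the situation for \textsc{Maximum Independent Set} is as follows. For $t\le2$, Bonnet and Chang~\cite{BCmim} bound the mim-width, so a quasipolynomial algorithm of Bergougnoux, Korhonen, and Razgon~\cite{BKR} applies. That algorithm needs bounded sim-width, which fails from $t=3$ on~\cite{BCDGK}. For $t\ge3$, the best exact bound we know of is $2^{\tilde O(n^{2/3})}$, due to Korhonen and Lokshtanov~\cite{KL}; it only uses that a planar induced minor is excluded. This property alone cannot give quasipolynomial time unless $\mathrm{NP}\subseteq\mathrm{QP}$~\cite{BChard}. Neither can the balanced separators dominated by few vertices found in~\cite{BCDGK}; see~\cite{CMPR}.

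We show that quasipolynomial time suffices for every $t$. We do so for the following problem, where $\alpha\ge 0$ is an integer and $\varphi$ is a sentence of counting monadic second-order logic with edge-set quantification ($\mathrm{CMSO}_2$).

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textsc{$(\Delta\le\alpha,\varphi)$-Induced Subgraph}\\
\textbf{Input:} A graph $G$ with integer vertex weights.\\
\textbf{Output:} A maximum-weight set $X\subseteq V(G)$ such that $G[X]$ has maximum degree at most~$\alpha$ and satisfies $\varphi$, or the answer that there is no such set.}}
\medskip

\noindent Besides weighted \textsc{$\sigma$-Neighborhood}, this includes finding a longest induced path, a longest odd hole, a heaviest connected induced $d$-regular subgraph, or a heaviest induced planar subcubic subgraph.

\begin{theorem}\label{thm:main}
Given only an integer $t$ and an $n$-vertex graph $G$ with $\rcml(G)\le t$, one can solve
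\begin{enumerate}[(1)]
\item weighted \textsc{$\sigma$-Neighborhood} in time $n^{O((\alpha+1)t^4\log n)}$, where $\alpha=\max(\sigma)$,
\item \textsc{Induced Disjoint Paths} in time $n^{O(t^4\log n)}$, and
\item \textsc{$(\Delta\le\alpha,\varphi)$-Induced Subgraph} in time $f(t,\alpha,\varphi)\cdot n^{O((\alpha+1)t^4\log n)}$, for some function $f$.
\end{enumerate}
\end{theorem}

Complementation preserves $\rcml$, so \textsc{Maximum Weight Clique} is covered too. Theorem~\ref{thm:main} comes from a structural result. The \emph{neighbor-depth} $\nd(G)$, introduced in~\cite{BKR}, counts how often a branching algorithm for independent sets has to take a vertex into the solution along one branch. Deleting a vertex and splitting into components are free. An optimal branching strategy can be found in time $n^{O(\nd(G))}$, so the contraction sequence is only needed in the analysis.

\begin{theorem}\label{thm:nd}
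Every $n$-vertex graph $G$ with $\rcml(G)\le t$ satisfies $\nd(G)\le 4800\,t^4\ln n+400\,t^2$.
\end{theorem}

The dependence on $n$ is optimal, since paths have neighbor-depth $\Omega(\log n)$. For comparison, the bound of~\cite{BKR} for sim-width $k$ is $O(k\log^2 n)$. To prove Theorem~\ref{thm:nd}, we break the graph into smaller components while taking only $O(t^2)$ vertices. Each vertex that is taken in vain is charged to a new independent cycle in a single red graph.

When the sequence is available, the same dynamic programming runs in polynomial time.

\begin{theorem}\label{thm:with}
If a contraction sequence witnessing $\rcml(G)\le t$ is also given, then $t^4\log n$ can be replaced by $t$ in all three running times of Theorem~\ref{thm:main}.
\end{theorem}

This contains Theorem~\ref{thm:old}, and its new content is item~(3). For unweighted \textsc{$\sigma$-Neighborhood}, the analysis in~\cite{BCDGK} already gives our exponent, up to a multiplicative factor depending on $t$ and $\alpha$. The degree bound in~(3) cannot be relaxed to a treewidth bound, because \textsc{Feedback Vertex Set} is NP-hard even given a sequence witnessing $\rcml\le3$~\cite{BChard}. Finally, the exponent in Theorem~\ref{thm:with} is the right one.

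\begin{theorem}\label{thm:lower}
Assume the Exponential-Time Hypothesis. There is $c>0$ such that the following holds for all fixed $t\ge8$ and $\alpha\ge2$. On $n$-vertex graphs given with a contraction sequence witnessing $\rcml\le t$, \textsc{Maximum Independent Set} has no $O(n^{ct})$-time algorithm, and \textsc{$\{0,\dots,\alpha\}$-Neighborhood} has no $O(n^{c\alpha t})$-time algorithm.
\end{theorem}

We do not obtain polynomial time without a contraction sequence. This question remains open, and we return to it in the conclusion.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For a vertex set $U$, we denote by $N(U)$ the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. Running times omit a polynomial factor in the bit length of the weights.

\subsection{Contraction sequences}

A \emph{contraction sequence} of an $n$-vertex graph $G$ is a sequence $\Pc_n,\dots,\Pc_1$ of partitions of $V(G)$, where $\Pc_n$ consists of singletons and $\Pc_i$ arises from $\Pc_{i+1}$ by merging two parts. We read it from $\Pc_1$ to $\Pc_n$, so that each step splits one part, and we call $i$ the \emph{time}. Two parts of $\Pc_i$ are \emph{black neighbors} if they are complete to each other. They are \emph{red neighbors} if they are neither complete nor anti-complete to each other. The \emph{red graph} $R_i$ has vertex set $\Pc_i$ and joins red neighbors. For $P\in\Pc_i$, let $B_i(P)\subseteq V(G)$ be the union of the black neighbors of $P$. A set of parts, or a subgraph of $R_i$, \emph{covers} the vertices of $G$ lying in its parts.

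For $i\le j$, a part of $\Pc_j$ \emph{projects} to the part of $\Pc_i$ containing it. The following facts are immediate from the definitions.
\begin{enumerate}[(F1)]
\item An edge of $R_j$ projects to an edge of $R_i$ or to a single part. Hence walks project to walks.
\item If $P'\in\Pc_j$ projects to $P\in\Pc_i$, then $B_i(P)\subseteq B_j(P')$.
\item Let $P^*$ be the part split between times $i$ and $i+1$. Every $P\in\Pc_i\setminus N_{R_i}[P^*]$ is a part of $\Pc_{i+1}$, has the same red neighbors at both times, and satisfies $B_{i+1}(P)=B_i(P)$.
\end{enumerate}

\subsection{Graphs of bounded max-leaf}

The \emph{max-leaf} of a connected graph is the largest number of leaves in one of its spanning trees, a single vertex counting as one leaf. A contraction sequence \emph{witnesses} $\rcml(G)\le t$ if all components of all its red graphs have max-leaf at most $t$, and $\rcml(G)$ is the least $t$ with such a sequence. Every subtree of a connected graph extends to a spanning tree with at least as many leaves. Hence max-leaf does not increase in connected subgraphs, and $\rcml$ does not increase in induced subgraphs. We use two results from~\cite{BCDGK}.

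\begin{lemma}[{\cite[Lemma 2.1]{BCDGK}}]\label{lem:nbrs}
In a graph whose components have max-leaf at most $t$, every connected vertex set $H$ satisfies $|N(H)|\le t$. In particular, the maximum degree is at most $t$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 3.5]{BCDGK}}]\label{lem:tw}
If $G$ has maximum degree at most $\alpha$ and $\rcml(G)\le t$, then its treewidth is at most $4\alpha t(t+2)$.
\end{lemma}

Connected graphs of bounded max-leaf are known to be subdivisions of graphs of bounded size; see for instance~\cite{KW}. We include a proof of the form we need.

\begin{lemma}\label{lem:skeleton}
Let $Q$ be a connected graph of max-leaf at most $t$.
\begin{enumerate}[(1)]
\item The cycle space of $Q$ over $\mathbb F_2$ has dimension at most $4t^2$.
\item $V(Q)$ can be partitioned into at most $20t^2$ classes, each of which is a single vertex or induces a path whose vertices all have degree $2$ in $Q$.
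\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $Q$ has at least two vertices, and let $T$ be a spanning tree with as many leaves as possible. Call a vertex \emph{branching} if its degree in $T$ is at least $3$. There are at most $t$ branching vertices, and their degrees in $T$ sum to at most $3t$.

Let $uv\in E(Q)\setminus E(T)$ be such that neither end is a leaf of $T$. Let $x$ be the neighbor of $v$ on the path of $T$ from $v$ to $u$. Then $x$ is branching, for otherwise $T-vx+uv$ has one more leaf than $T$. Thus every non-tree edge has an end that is a leaf or a $T$-neighbor of a branching vertex. There are at most $4t$ such vertices, each of degree at most $t$ in $Q$. So there are at most $4t^2$ non-tree edges, which proves~(1).

The leaves, the branching vertices, and the ends of non-tree edges make up at most $10t^2$ vertices. Each of them forms a class. All other vertices have degree $2$ in both $T$ and $Q$, and they form fewer than $10t^2$ paths. This proves~(2).
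\end{proof}

\subsection{Neighbor-depth}

The graph without vertices has neighbor-depth $0$. For a disconnected graph, $\nd$ is the maximum over the components. For a connected graph $G$,
\[ \nd(G)=\min_{v\in V(G)}\max\big(\nd(G-v),\ 1+\nd(G-N[v])\big). \]

\begin{theorem}[{\cite[Theorem 3]{BKR}}]\label{thm:BKR}
Given an $n$-vertex graph $G$ and an integer $k\ge1$, one can decide whether $\nd(G)\le k$ in time $n^{O(k)}$.
\end{theorem}

It is convenient to bound $\nd$ through a game. The \emph{position} is a vertex set $D$, initially $V(G)$. We may \emph{query} a vertex $v\in D$, and an adversary answers. If the answer is \emph{out}, then $v$ is removed from $D$. If it is \emph{in}, then $N[v]$ is removed from $D$.

\begin{lemma}\label{lem:game}
Suppose that we have a strategy which, whatever the answers, receives at most $k$ answers in and stops in a position $D$ with $\nd(G[D])\le d$. Then $\nd(G)\le k+d$.
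\end{lemma}
\begin{proof}
For every graph $F$ and every $v\in V(F)$, we have $\nd(F)\le\max(\nd(F-v),1+\nd(F-N[v]))$. Indeed, for the component containing $v$ this follows from the definition, and the other components of $F$ are components of $F-v$. The lemma follows by induction on the maximum number of queries.
\end{proof}

\section{Neighbor-depth and reduced component max-leaf}\label{sec:nd}

In this section, we prove Theorem~\ref{thm:nd}. Set $\delta=1/(800t^2)$. Fix a graph $G$ on $n>400t^2$ vertices and a contraction sequence witnessing $\rcml(G)\le t$. Let $i_0$ be the first time at which every part has fewer than $2\delta n$ vertices. It exists because $2\delta n>1$, and $i_0>1$. The part split between times $i_0-1$ and $i_0$ has at least $2\delta n$ vertices. Hence some part $P_0\in\Pc_{i_0}$ has at least $\delta n$ vertices.

\subsection{Balanced red edges}

Call a subgraph of a red graph \emph{heavy} if it covers more than $(1-\delta)n$ vertices. Let $i\le j$, let $T$ be a heavy subtree of $R_j$, and let $e$ be an edge of $R_i$. Color the nodes of $T$ with $0$ and $1$ so that an edge of $T$ has ends of different colors if and only if it projects to $e$. This \emph{$e$-coloring} is unique up to swapping the colors. We say that $e$ is \emph{balanced} for $T$ if each color class covers at least $\delta n$ vertices.

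\begin{lemma}\label{lem:core}
Let $i_0\le i\le j$, and let $T$ be a heavy subtree of $R_j$. Then $R_i$ contains a path covering at least $10\delta n$ vertices, each part of which has degree $2$ in $R_i$ and is incident with an edge that is balanced for $T$.
\end{lemma}
\begin{proof}
Let the \emph{mass} of a part of $\Pc_i$ be the number of its vertices covered by $T$. By (F1), all the mass lies in one component $Q$ of $R_i$. The total mass exceeds $0.9n=20t^2\cdot36\delta n$. So one class given by Lemma~\ref{lem:skeleton} for $Q$ has mass at least $36\delta n$. Single parts have mass below $2\delta n$, hence this class induces a path $P_1\dots P_m$ of parts of degree $2$. Let $e_c$ be the edge leaving $P_c$ in the forward direction, for $c\in[m]$. Greedily choose three consecutive subpaths $H_1,H_2,H_3$, each of mass at least $10\delta n$ and less than $12\delta n$.

Suppose that neither $H_1$ nor $H_3$ is as required. Then there are $P_c$ in $H_1$ and $P_{c'}$ in $H_3$ such that $e_c$ and $e_{c'}$ are both unbalanced. Let $\chi$ be the sum modulo $2$ of the $e_c$-coloring and the $e_{c'}$-coloring. Each of the two colorings is constant outside a set of nodes covering fewer than $\delta n$ vertices. Hence one color class of $\chi$ covers fewer than $2\delta n$ vertices.

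On the other hand, $e_c$ and $e_{c'}$ are exactly the edges of $R_i$ leaving $J=\{P_{c+1},\dots,P_{c'}\}$. So the color classes of $\chi$ are the nodes of $T$ that project into $J$ and those that do not. The first class covers at least $10\delta n$ vertices, since $J$ contains $H_2$. The second covers more than $(1-37\delta)n>2\delta n$ vertices. This is a contradiction.
\end{proof}

\subsection{Splitting the graph with few vertices}

In a position $D$, a part $P\in\Pc_i$ is \emph{clean} (at time $i$) if $B_i(P)\cap D=\emptyset$. To \emph{test} $P$, we query vertices of $B_i(P)\cap D$ until one of them is in or none is left. In the first case the test \emph{fails}. Then $P\cap D=\emptyset$ afterwards, because the vertex is complete to $P$. In the second case $P$ has become clean, and no answer in was received. A clean part stays clean, so testing it again cannot fail. Connected sets of clean parts will play the role that fully red components have in the separator construction of~\cite{BCDGK}.

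\begin{lemma}\label{lem:split}
There is a strategy that receives at most $6t^2$ answers in and stops in a position $D$ where every component of $G[D]$ has at most $(1-\delta)n$ vertices.
\end{lemma}
\begin{proof}
We first test $P_0$ at time $i_0$. If the test fails, then $|D|\le(1-\delta)n$ and we stop. So assume that $P_0$ is clean.

We proceed in stages $i=i_0,i_0+1,\dots$ and maintain a set $Z\subseteq V(G)\setminus D$, initially empty. During stage $i$, the set $Z$ is a union of parts of $\Pc_i$. For $j\ge i$, we write $R_j-Z$ for the graph $R_j$ without the parts contained in $Z$. Stage $i$ is as follows.
\begin{enumerate}[1.]
\item If $R_i-Z$ has no heavy component, go to the final step, described below.
\item Let $j\ge i$ be the \emph{last} time at which $R_j-Z$ has a heavy component, and let $T$ be a spanning tree of that component. Let $H$ be the path of $R_i$ given by Lemma~\ref{lem:core} for $T$.
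\item Test the parts of $H$ at time $i$, one after another. As soon as the test of a part fails, add its vertices to $Z$ and return to Step~1. If no test fails, set $H_i=H$ and start stage $i+1$.
\end{enumerate}
A balanced edge is the projection of an edge of $T$. Hence each part of $H$ contains a node of $T$, and so $H$ is a subgraph of $R_i-Z$.

\begin{claim}\label{clm:failures}
Over all stages, at most $4t^2+1$ tests fail in Step~3.
\end{claim}
\begin{clproof}
Consider the first $r+1$ failures. For the $s$-th one, let $i_s$, $j_s$, $T_s$ be the current values of $i$, $j$, $T$. Let $A_s\in\Pc_{i_s}$ be the part whose test fails, and let $e_s$ be an edge of $R_{i_s}$ incident with $A_s$ and balanced for $T_s$. Note that $T_s$ covers no vertex of $A_{s'}$ when $s'<s$. Since $Z$ only grows, we have
\[ i_1\le\dots\le i_{r+1}\le j_{r+1}\le\dots\le j_1. \]
Let $j=j_{r+1}$, let $T=T_{r+1}$, and let $Q$ be the component of $R_j$ containing $T$.

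Fix $s\le r$. Both classes of the $e_s$-coloring of $T_s$ cover at least $\delta n$ vertices, whereas $T$ misses fewer than $\delta n$ vertices. So $T$ covers two vertices $u,u'$ that lie in nodes of $T_s$ of different colors. The path of $T_s$ between these nodes projects to a walk in $R_j$, between the parts containing $u$ and $u'$. Adding the path of $T$ between these two parts gives a closed walk in $Q$. Let $z_s$ be the set of edges that it traverses an odd number of times. This is an element of the cycle space of $Q$.

Let $\gamma_s$ be the linear form on $\mathbb F_2^{E(Q)}$ that counts, modulo $2$, the edges projecting to $e_s$. The path of $T_s$ has an odd number of edges projecting to $e_s$. The tree $T$ has none, as it avoids $A_s$. Hence $\gamma_s(z_s)=1$. For $s'<s$, both $T_s$ and $T$ avoid $A_{s'}$, and hence $\gamma_{s'}(z_s)=0$. The matrix $(\gamma_{s'}(z_s))_{s',s\le r}$ is thus triangular with ones on the diagonal. So $z_1,\dots,z_r$ are linearly independent, and Lemma~\ref{lem:skeleton} gives $r\le4t^2$.
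\end{clproof}

Therefore every stage ends. As $R_n$ has no heavy component, we reach the final step in some stage~$i$. At that moment $R_i-Z$ has no heavy component.

\begin{claim}\label{clm:clean}
$R_i-Z$ has a connected set of clean parts that covers at least $\delta n$ vertices.
\end{claim}
\begin{clproof}
If $i=i_0$, take $\{P_0\}$. As $P_0$ is clean, it was not added to $Z$.

Otherwise, let $P^*$ be the part split between times $i-1$ and $i$. The parts of $H_{i-1}$ have degree $2$ in $R_{i-1}$. Hence $N_{R_{i-1}}[P^*]$ contains at most three of them: at most $P^*$ and its two neighbors if $P^*$ lies on $H_{i-1}$, and at most the two ends if it does not. Deleting these parts from $H_{i-1}$ leaves at most four subpaths, which together cover at least $10\delta n-6\delta n=4\delta n$ vertices. One of them covers at least $\delta n$ vertices. By (F3), it is a path of $R_i$ whose parts are clean at time $i$ from the start of stage $i$. These parts were disjoint from $Z$ at the end of stage $i-1$, and being clean they were not added to $Z$ afterwards.
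\end{clproof}

The final step starts from a set $H$ as in Claim~\ref{clm:clean}. As long as $H$ has an unmarked neighbor $P$ in $R_i-Z$, we test $P$. We mark $P$ if the test fails, and add it to $H$ otherwise. When this ends, $H$ is connected in $R_i-Z$ and all its parts are clean. Each of its red neighbors is marked or contained in $Z$, and so is disjoint from $D$. Marked parts are neighbors of the final set $H$, so there are at most $t$ of them by Lemma~\ref{lem:nbrs}.

Let $U$ be the set covered by $H$. No edge of $G[D]$ leaves $U$, since neither the black nor the red neighbors of $H$ meet $D$. We have $|U|\ge\delta n$ by Claim~\ref{clm:clean}, and $|U|\le(1-\delta)n$ because $R_i-Z$ has no heavy component. Thus every component of $G[D]$ has at most $(1-\delta)n$ vertices. In total we received at most $4t^2+1+t\le6t^2$ answers in.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
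We use induction on $n$. If $n\le400t^2$, then $\nd(G)\le n\le 400t^2$. Otherwise, apply Lemma~\ref{lem:split}. The components of the final graph $G[D]$ satisfy $\rcml\le t$. By Lemma~\ref{lem:game} and induction,
\[ \nd(G)\le 6t^2+4800t^4\ln\big((1-\delta)n\big)+400t^2\le4800t^4\ln n+400t^2, \]
since $\ln(1-\delta)\le-\delta$ and $4800t^4\delta=6t^2$.
\end{proof}

Paths satisfy $\rcml\le2$. Deleting a closed neighborhood from a path on $m$ vertices leaves a component with at least $(m-3)/2$ vertices. Hence the path on $n$ vertices has neighbor-depth $\Omega(\log n)$.

\section{Algorithmic applications}\label{sec:algo}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:with}. Both use one dynamic programming algorithm, which takes a list of subproblems as input. We describe it in Subsection~\ref{subsec:dp}. It follows the container method~\cite{ACPRS} in that only the pieces of one fixed optimum need to be found. We then build a suitable list without a contraction sequence in Subsection~\ref{subsec:without}, and with one in Subsection~\ref{subsec:with}.

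Fix one of the three problems and a graph $G$ with $\rcml(G)\le t$. Call $X\subseteq V(G)$ \emph{feasible} if it satisfies the constraints of the problem. For \textsc{Induced Disjoint Paths} with terminal pairs $(x_1,y_1),\dots,(x_\ell,y_\ell)$, this means that $G[X]$ has $\ell$ components, the $j$-th being a path from $x_j$ to $y_j$. For this problem we set $\alpha=2$ and give all vertices weight $0$. In every case, feasible sets induce graphs of maximum degree at most $\alpha$, and we may assume $\alpha\le n$.

We replace the weight $w$ of the $i$-th vertex by $2^{n+1}w+2^i$. Distinct sets now have distinct weights, and the new optimum is an optimum for the original weights.

\subsection{Pieces and signatures}\label{subsec:dp}

Let $b$ be a positive integer. A \emph{piece} is a pair $(U,S)$ of disjoint vertex sets with $|S|\le b$. A set $X$ \emph{respects} $(U,S)$ if $N(U)\cap X\subseteq S\subseteq X$. A \emph{candidate} for $(U,S)$ is a set $Y\subseteq U$ such that $G[Y\cup S]$ has maximum degree at most $\alpha$.

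\begin{lemma}\label{lem:sig}
For each piece $(U,S)$, one can assign a \emph{signature} to every candidate so that the following holds. If $X$ is feasible and respects $(U,S)$, and a candidate $Y$ has the same signature as $X\cap U$, then $(X\setminus U)\cup Y$ is feasible. Moreover,
\begin{enumerate}[(1)]
\item for \textsc{$\sigma$-Neighborhood} and \textsc{Induced Disjoint Paths}, there are $n^{O(b)}$ signatures, computable in time $n^{O(1)}$;
\item for \textsc{$(\Delta\le\alpha,\varphi)$-Induced Subgraph}, there are at most $(b+2)^{g(b+1)}$ signatures, computable in time $g\cdot n^{O(1)}$, where $g$ depends only on $t$, $\alpha$, and $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=G[Y\cup S]$. If $X$ respects $(U,S)$, then $U$ is anti-complete to $X\setminus(U\cup S)$. Hence $G[(X\setminus U)\cup Y]$ is obtained by gluing $F$ and $G[X\setminus U]$ along $S$.

For \textsc{$\sigma$-Neighborhood}, the signature records the degree in $F$ of each vertex of $S$, and whether all vertices of $Y$ have their degree in $\sigma$.

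For \textsc{Induced Disjoint Paths}, call $Y$ \emph{sound} if
\begin{itemize}
\item $Y$ contains all terminals in $U$, and all components of $F$ are paths,
\item a vertex of $Y$ is an end of its component if and only if it is a terminal, and
\item every component of $F$ avoiding $S$ is a path from $x_j$ to $y_j$ for some $j$.
\end{itemize}
Unsound candidates share one special signature. For sound $Y$, we list for each component meeting $S$ the sequence of its vertices that are terminals or lie in $S$. At most $3b$ vertices are listed. If $X$ is feasible, then $X\cap U$ is sound. Replacing it by a sound set with the same lists reroutes subpaths between consecutive listed vertices, and replaces the components that link the unlisted terminals of $U$. The result is feasible.

For the last problem we use the following form of Courcelle's theorem~\cite{Courcelle}. For every $r$, graphs with a tuple of at most $r$ boundary vertices fall into finitely many \emph{types}. In any graph, replacing a subgraph attached through its boundary by another one of the same type does not change the truth value of $\varphi$. Types can be computed in linear time when the treewidth is bounded.

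Since $b$ may grow with $n$, we first cut $F$ into subgraphs with bounded boundaries, as in a protrusion decomposition~\cite{Meta}. By Lemma~\ref{lem:tw} and~\cite{Bodlaender}, we can compute a rooted binary tree decomposition of $F$ of width at most $k=4\alpha t(t+2)$. Mark the root and, for each $s\in S$, one node whose bag contains $s$. Then close the set of marked nodes under lowest common ancestors. At most $2(b+1)$ nodes are marked. Deleting them leaves at most $4(b+1)$ subtrees, each adjacent to at most two marked nodes. Let $M\supseteq S$ be the union of the marked bags. The subtrees partition $V(F)\setminus M$ into sets $W_1,\dots,W_q$ with $q\le4(b+1)$, $N_F(W_j)\subseteq M$, and $|N_F(W_j)|\le2(k+1)$.

Number the vertices of $M$, starting with those of $S$ in a fixed order. The signature consists of
\begin{itemize}
\item the numbered graph $F[M]$, and the degrees in $F$ of the vertices of $S$, and
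\item for each $j\in[q]$, the numbers of the vertices of $N_F(W_j)$, and the type of the graph formed by $W_j$ and its incident edges, with boundary $N_F(W_j)$.
\end{itemize}
As $|M|\le2(b+1)(k+1)$ and $F[M]$ has maximum degree at most $\alpha$, the number of signatures is as claimed. If $Y$ and $X\cap U$ have the same signature, then $G[(X\setminus U)\cup Y]$ arises from $G[X]$, up to isomorphism, by $q$ replacements of subgraphs of equal type. So it satisfies $\varphi$. Its maximum degree is at most $\alpha$, because $Y$ is a candidate and the degrees on $S$ are unchanged.
\end{proof}

Let $\Lc$ be a list of pieces. An \emph{$\Lc$-derivation} of $X$ is a finite rooted tree, with at most two children per node, such that
\begin{itemize}
\item each node is labeled by a piece of $\Lc$ that $X$ respects, and the root is labeled by $(V(G),\emptyset)$, and
\item for a node labeled $(U,S)$, the set $X\cap U$ is the union of at most $b$ single vertices and of the sets $X\cap U'$, where $(U',S')$ ranges over the labels of its children.
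\end{itemize}

\begin{lemma}\label{lem:dp}
Given a list $\Lc$ such that every feasible set has an $\Lc$-derivation, we can solve the problem in time polynomial in $|\Lc|$, $n^b$, the number of signatures, and the time needed to compute a signature.
\end{lemma}
\begin{proof}
For each piece of $\Lc$ and each signature, we store at most one candidate. When a set $Y$ is \emph{offered} to a piece, we ignore it unless it is a candidate. If it is one, we store it under its signature, unless a heavier set is already stored there. In one \emph{round}, we offer to every piece all sets $Y_1\cup Y_2\cup A$, where $|A|\le b$ and each of $Y_1,Y_2$ is empty or was stored somewhere at the start of the round. After $|\Lc|$ rounds, we output the heaviest feasible set stored for $(V(G),\emptyset)$, if there is one. Feasibility can be tested within the stated time, using Lemma~\ref{lem:tw} and~\cite{Courcelle} in the case of a sentence $\varphi$.

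Suppose that a feasible set exists, and let $X$ be the heaviest one. If $X$ respects $(U,S)$, then $X\cap U$ is the heaviest candidate with its signature, by Lemma~\ref{lem:sig}. So once $X\cap U$ is offered to $(U,S)$, it remains stored forever. In a smallest derivation of $X$, no label repeats on a root-to-leaf path, so such a path has at most $|\Lc|$ nodes. By induction from the leaves, $X\cap U$ is offered to $(U,S)$ within $|\Lc|$ rounds, for each label $(U,S)$ of this derivation. At the root, this gives $X$.
\end{proof}

\subsection{Without a contraction sequence}\label{subsec:without}

\begin{lemma}\label{lem:listnd}
Let $d=\nd(G)$ and $b=(\alpha+1)d$. In time $n^{O(b)}$, we can compute a list $\Lc$ such that every set $X$ inducing a graph of maximum degree at most $\alpha$ has an $\Lc$-derivation.
\end{lemma}
\begin{proof}
We find $d$ by Theorem~\ref{thm:BKR}. Starting from $(V(G),\emptyset,d)$, we generate triples $(U,S,k)$ with $\nd(G[U])\le k$ and $|S|\le(\alpha+1)(d-k)$. A triple with $U=\emptyset$ has no successors. If $G[U]$ is disconnected, we choose a component $C$ and generate $(C,S,k)$ and $(U\setminus C,S,k)$. If $G[U]$ is connected, we use Theorem~\ref{thm:BKR} to find $v\in U$ with $\nd(G[U\setminus\{v\}])\le k$ and $\nd(G[U\setminus N[v]])\le k-1$. We then generate $(U\setminus\{v\},S,k)$, and also
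\[ (U\setminus N[v],\,S\cup A,\,k-1)\quad\text{for every $A\subseteq U\cap N[v]$ with $v\in A$ and $|A|\le\alpha+1$.} \]
Let $\Lc$ consist of all pairs $(U,S)$ that occur.

Each triple has $O(n)$ descendants with the same value of $k$, since at most $n$ deletions and $n$ splits occur among them. Each of these has at most $(n+1)^\alpha$ successors with a smaller value. So $n^{O((\alpha+1)d)}$ triples are generated, each in time $n^{O(d)}$.

Suppose that $X$ respects $(U,S)$. If $G[U]$ is disconnected, then $X$ respects both successors. If $G[U]$ is connected and $v\notin X$, then $X$ respects $(U\setminus\{v\},S)$. If $v\in X$, then $A=X\cap U\cap N[v]$ has at most $\alpha+1$ vertices, and $X$ respects $(U\setminus N[v],S\cup A)$. Following these successors from $(V(G),\emptyset)$ gives a derivation of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nd}, we have $b=O((\alpha+1)t^4\log n)$ in Lemma~\ref{lem:listnd}. Items (1) and (2) now follow from Lemmas~\ref{lem:sig} and~\ref{lem:dp}. For item~(3), fix $t$, $\alpha$, and $\varphi$. The number of signatures is then $2^{O(\log n\log\log n)}$, which is at most a constant times $n^{\log n}$.
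\end{proof}

The algorithms for items (1) and (2) never use $t$. They are correct on all graphs, and only their running time depends on $\rcml(G)$.

\subsection{With a contraction sequence}\label{subsec:with}

As in~\cite{tww3,BCDGK}, the subproblems now come from connected subgraphs of the red graphs.

\begin{lemma}\label{lem:listseq}
Let $b=2(\alpha+1)(t+1)$. Given a contraction sequence witnessing $\rcml(G)\le t$, we can compute in time $n^{O(b)}$ a list $\Lc$ such that every set $X$ inducing a graph of maximum degree at most $\alpha$ has an $\Lc$-derivation.
\end{lemma}
\begin{proof}
Let $\Lc$ consist of all pieces $(U,S)$ where $U$ is obtained as follows. Take the set covered by a connected subgraph of some $R_i$, and delete at most $t+2$ parts of $\Pc_{i+1}$ (none if $i=n$). By Lemma~\ref{lem:nbrs}, each connected set of $R_i$ is a component of $R_i$ minus at most $t$ parts. So $\Lc$ can be computed in time $n^{O(b)}$.

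Fix $X$. Call $P\in\Pc_i$ \emph{blocked} if $B_i(P)$ meets $X$. A blocked part is complete to a vertex of $X$, and so contains at most $\alpha$ vertices of $X$. By (F2), its subparts are blocked at all later times. A \emph{cell} at time $i$ is a component $H$ of the graph $R_i$ minus the blocked parts. Let $U_H$ be the set it covers, and let $S_H=N(U_H)\cap X$. The black neighbors of $H$ avoid $X$, and its at most $t$ red neighbors are blocked. Hence $|S_H|\le\alpha t$, and $(U_H,S_H)$ is a piece of $\Lc$ that $X$ respects.

The only cell at time $1$ gives the piece $(V(G),\emptyset)$. A cell at time $n$ covers a single vertex, so its piece can be a leaf of the derivation. It remains to derive the piece of a cell $H$ at time $i<n$ from those of cells at time $i+1$.

Let $P^*$ be the part split at this step, and let $\Nc=N_{R_i}[P^*]$. If $H$ is disjoint from $\Nc$, then it is a cell at time $i+1$, by (F2) and (F3). Otherwise $H\cup\Nc$ is connected. Let $\mathcal E$ be the set of parts of $\Pc_{i+1}$ that project into $\Nc$, so that $|\mathcal E|\le t+2$. By (F3), the parts of $H\setminus\Nc$ remain unblocked. Thus $U_H$ is the disjoint union of the sets $U_1,\dots,U_r$ covered by some cells at time $i+1$, and of some blocked parts in $\mathcal E$. Let $A$ be the set of vertices of $X$ in these blocked parts. Then $|A|\le\alpha(t+2)$ and $|S_H\cup A|\le b$.

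For $j\in[r]$, let $V_j=U_1\cup\dots\cup U_j$. There is no edge from a vertex of $X$ in one cell to a different cell of the same time. Hence $X$ respects $(V_j,S_H\cup A)$. Each component of $H-\Nc$ lies within one of $U_1,\dots,U_r$ and has a red neighbor in $\Nc$. The components lying in $V_j$ therefore form a connected set of $R_i$ together with $\Nc$, and $V_j$ is obtained from this set by deleting parts of $\mathcal E$. So $(V_j,S_H\cup A)\in\Lc$.

If $r=0$, then $X\cap U_H=A$, and $(U_H,S_H)$ is a leaf. Otherwise its child is $(V_r,S_H\cup A)$. The children of $(V_j,S_H\cup A)$ are the piece of the cell covering $U_j$ and, if $j>1$, the piece $(V_{j-1},S_H\cup A)$.
\end{proof}

Theorem~\ref{thm:with} follows from Lemmas~\ref{lem:sig}, \ref{lem:dp}, and~\ref{lem:listseq}.

\section{Lower bounds}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. The Exponential-Time Hypothesis~\cite{IP} states that, for some $\varepsilon>0$, \textsc{3-SAT} with $\nu$ variables cannot be solved in time $O(2^{\varepsilon\nu})$. Both reductions split the variables into groups, as in~\cite{PW}. Both use paths crossed by high-degree vertices, as in the Pohoata--Davies grids considered in~\cite{BCDGK} and in the reductions of~\cite{BChard}.

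We describe contraction sequences by their merges, starting from singletons. We specify disjoint vertex sets called \emph{columns}. To \emph{collect} a vertex means to merge it with the previously collected vertices of its column, if there are any.

\subsection{Maximum Independent Set}

\begin{lemma}\label{lem:mis}
Fix $s\ge1$. From a \textsc{3-SAT} formula with $\nu$ variables, one can construct an equivalent instance of \textsc{Maximum Independent Set} on $n=2^{\nu/s}\nu^{O(1)}$ vertices, together with a sequence witnessing $\rcml\le4s$, in time $n^{O(1)}$.
\end{lemma}
\begin{proof}
Let the formula have $m$ clauses. After padding, split the variables into $s$ groups, each with $N=2^{\lceil\nu/s\rceil}$ assignments. For each group $q$, create a clique $\{h_{q,c}:c\in[N]\}$ of \emph{heads}. For each clause $j$, create a clique $\{z_{q,j}:q\in[s]\}$. For each pair $(q,j)$, create a path $u_1\dots u_{4N}$ and join $u_1$ to $z_{q,j}$. On this path, join $h_{q,c}$ to $u_{4c-1}$ if the assignment $c$ of group $q$ satisfies clause $j$, and to $u_{4c-2}$ otherwise. We ask for an independent set of size $s+m+2Nsm$.

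Such a set has one vertex in each of the $s+m$ cliques and $2N$ vertices on each path. Its heads define an assignment. If it contains $z_{q,j}$, then it avoids $u_1$ on the path of $(q,j)$, and so contains all even vertices of that path. The chosen head of group $q$ is then joined to an odd vertex, so clause $j$ is satisfied.

Conversely, take the heads of a satisfying assignment. For each clause $j$, take one vertex $z_{q,j}$ such that group $q$ satisfies it. On each path, take the parity class that avoids the neighbor of the chosen head. This set is independent and has the required size.

The columns are as follows. Let $Z_q=\{z_{q,j}:j\in[m]\}$, and let $M_{q,c}$ be the set of neighbors of $h_{q,c}$ on the paths. For $0\le c\le N$, let $K_{q,c}$ contain the other vertices of the paths of group $q$ that are preceded by exactly $c$ neighbors of heads. We treat the clauses one at a time. For clause $j$, we collect the vertices $z_{q,j}$, and then the vertices of each of its paths in order.

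No red edge is incident with a head. Each red graph is contained in a graph with a clique on at most $2s$ vertices (the parts of the columns $Z_q$, and the uncollected vertices $z_{q,j}$), the $s$ pendant paths $K_{q,0}M_{q,1}K_{q,1}\dots K_{q,N}$, and at most $s$ pendant vertices (the next vertex of each current path). Its max-leaf is at most $4s$.

Next we treat the groups one at a time, using two growing parts $W$ and $W'$. For $c=N,\dots,1$, we merge $K_{q,c}$ into $W$, then $h_{q,c}$ into $W'$, and then $M_{q,c}$ into $W$. Afterwards we merge $W'$ with $W$. The part $W'$ is complete to the remaining heads of the group, and its only possible red neighbors are $W$ and $M_{q,c}$. So the max-leaf is at most $2s+1$ in this phase. Finally $3s$ parts remain, and we merge them in any order.
\end{proof}

\subsection{Induced subgraphs of bounded degree}

\begin{lemma}\label{lem:bdd}
Fix $s\ge1$ and $\alpha\ge2$, and let $a=\lfloor\alpha/2\rfloor$ and $k=sa$. From a \textsc{3-SAT} formula with $\nu$ variables, one can construct an equivalent instance of \textsc{$\{0,\dots,\alpha\}$-Neighborhood} on $n=2^{2\nu/k}\nu^{O(1)}$ vertices, together with a sequence witnessing $\rcml\le7s+1$, in time $n^{O(1)}$.
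\end{lemma}
\begin{proof}
Split the variables into $k$ groups. For each assignment of each group, form the set consisting of that group and the clauses that the assignment satisfies. This gives $N=O(2^{\nu/k})$ sets $F_1,\dots,F_N$ over a universe $[m]$ with $m=\nu^{O(1)}$. The formula is satisfiable if and only if $k$ of these sets cover $[m]$. Let $e(1),\dots,e(L)$ be the sequence $0,1,\dots,m$ repeated $sN+1$ times; this repetition is an idea from~\cite{LMS}. Note that $0$ lies in no set. The graph is built as follows.
\begin{itemize}
\item For each $q\in[s]$ and $r\in[N]$, there is a \emph{row} $(q,r)$. It is a path that alternates between \emph{main} vertices and \emph{links}, and has main vertices at both ends. The main vertices are divided, in order, into $L$ blocks. Block $j$ has one vertex if $e(j)\in F_r$, and two otherwise. Each link has $\alpha$ pendant leaves.
\item For each $q\in[s]$ and $j\in[L]$, a \emph{head} $h_{q,j}$ is adjacent to block $j$ of all rows $(q,r)$. It has $\alpha-2a$ pendant leaves.
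\item For each $j$ with $e(j)\ne0$, there is a clique $\{z_{q,j}:q\in[s]\}$. The vertex $z_{q,j}$ is adjacent to $h_{q,j}$ and has $\alpha-1$ pendant leaves.
\end{itemize}
\emph{Gadget} $j$ consists of the vertices $h_{q,j}$ and $z_{q,j}$. Let $g_j=s$ if $e(j)=0$, and $g_j=s+1$ otherwise. We ask for a solution of size at least $\tau=\lambda+k+\sum_jg_j$, where $\lambda$ is the total number of links and pendant leaves.

\begin{claim}
There is a solution of size at least $\tau$ if and only if $k$ of the sets cover $[m]$.
\end{claim}
\begin{clproof}
Given a cover, distribute its sets so that each $q\in[s]$ receives $a$ of them, and call the corresponding rows $(q,r)$ \emph{selected}. Take all pendant leaves, all heads, the main vertices of the selected rows, and the links of the other rows. For each $j$ with $e(j)\neq0$, also take one vertex $z_{q,j}$ such that $q$ received a set containing $e(j)$. This gives $\tau$ vertices. If $q$ received $p$ sets containing $e(j)$, then $h_{q,j}$ has $\alpha-p$ chosen neighbors other than $z_{q,j}$. So all degrees are at most $\alpha$.

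Conversely, let $X$ be a solution with $|X|\ge\tau$. We may assume that $X$ contains all pendant leaves. Indeed, a missing leaf can be added, after removing its neighbor if necessary. Now $X$ is independent on each row. So the number of its vertices on a row exceeds the number of links of that row by at most one, with equality only if it contains all main vertices. In that case call the row \emph{selected}.

Each vertex $z_{q,j}\in X$ has at most one neighbor in $X$ that is not a leaf. So gadget $j$ has at most two such vertices in $X$, and if it has two, then their heads are not in $X$. Hence $X$ has at most $g_j$ vertices in gadget $j$. Equality means that $X$ contains all heads of the gadget and, if $e(j)\ne0$, one vertex $z_{q,j}$. In that case call the gadget \emph{full}.

As $|X|\ge\tau$, at least $k$ rows are selected, and at most $sN$ gadgets are not full. So all gadgets in some repetition of $0,\dots,m$ are full. The heads of its gadget for $0$ show that at most $a$ rows $(q,r)$ are selected for each $q$. Hence exactly $a$ are. Every other gadget $j$ of this repetition has $h_{q,j},z_{q,j}\in X$ for some $q$. Since $h_{q,j}$ has degree at most $\alpha$ in $G[X]$, some selected row $(q,r)$ has only one vertex in block $j$. That is, $e(j)\in F_r$. So the selected rows give a cover.
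\end{clproof}

For the contraction sequence, first merge the pendant leaves of each vertex into one part. This creates no red edge. Let the column $M_{q,j}$ be the union of the blocks adjacent to $h_{q,j}$. Let the column $K_{q,j}$ consist of the links that directly follow a vertex of $M_{q,j}$ on its row, and of their leaves. Collect the rows one at a time, each in order, with every link followed by its leaves. No red edge is incident with a gadget vertex. Each red graph is contained in the union of the $s$ paths $M_{q,1}K_{q,1}M_{q,2}\dots$ with at most two pendant parts added, namely the next vertex of the current row and the leaves of its last collected link. So the max-leaf of each component is at most $4$.

Then, for $j=1,\dots,L$, merge into one growing part, one at a time, the columns $M_{q,j}$ and $K_{q,j}$, the vertices of gadget $j$, and their sets of leaves. These are at most $6s$ parts. Apart from isolated vertices, each red graph is now contained in a clique on at most $6s+1$ vertices with $s$ pendant paths. Its max-leaf is at most $7s+1$.
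\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use Lemma~\ref{lem:mis} with $s=\lfloor t/4\rfloor\ge t/8$. Use Lemma~\ref{lem:bdd} with $s=\lfloor(t-1)/7\rfloor\ge t/14$, so that $k\ge\alpha t/42$. Suppose that one of the excluded algorithms exists. Its exponent is at least $1$, since the output can have linear size. The corresponding reduction then solves \textsc{3-SAT} in time $2^{Cc\nu}\nu^{O(1)}$, where $C$ is an absolute constant. This is a contradiction for $c<\varepsilon/C$.
\end{proof}

\section{Conclusion}

On graphs of bounded $\rcml$, we solve all $\mathrm{CMSO}_2$-definable problems on induced subgraphs of bounded degree in time $n^{O(\log n)}$ from the graph alone. Given a contraction sequence, we solve them in polynomial time, with an exponent that is optimal up to a constant factor.

The natural next statement is that \textsc{Maximum Independent Set} is polynomial-time solvable on these graphs without a contraction sequence. We have not been able to prove it. A better bound on neighbor-depth will not help, since Theorem~\ref{thm:nd} is tight for paths. By Lemma~\ref{lem:dp}, it would be enough to compute from $G$ a list of pieces of polynomial size, with $b$ bounded, in which every independent set has a derivation. Lemma~\ref{lem:listseq} shows that such a list exists. The question of~\cite{BCDGK}, whether $\rcml$ can be approximated in XP time, also remains open.

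\end{document}
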